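# Ancilla-free learning of shallow quantum circuits from the flow of quantum cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the ancilla qubits in efficient learning of shallow quantum circuits can be removed, for lattices of dimension at most three and for general bounded-degree graphs. Known worst-case algorithms learn an unknown constant-depth circuit on $n$ qubits as a circuit on $2n$ qubits. We give a polynomial-time algorithm that learns every constant-depth circuit on a lattice of dimension at most three as a constant-depth nearest-neighbor circuit on the original $n$ qubits. The gates and their layout are arbitrary and unknown, and the error is measured in diamond norm. The algorithm disentangles the circuit cell by cell until only a permutation of qubits remains. We prove that the flow of this permutation is the boundary of a bounded integer chain, which a shortest-path computation finds. On general bounded-degree graphs the same flow can encode label cover. As a result, ancilla-free learning on such graphs is NP-hard, even for circuits of SWAP gates and even if any constant increase in depth is allowed.

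## I. Introduction

A shallow quantum circuit maps each single-qubit operator to an operator on a bounded neighborhood. These images determine the circuit's unitary $U$ and are easy to estimate. The difficulty in learning $U$ is computational, because local descriptions must be assembled into one global circuit. Huang, Liu, Broughton, Kim, Anshu, Landau and McClean [1] solved this problem in polynomial time by learning $U\otimes U^\dagger$ on $2n$ qubits. The identity behind their construction holds for every quantum cellular automaton (QCA), that is, for every unitary that preserves locality [2].

Related algorithms learn states prepared by shallow circuits on lattices of any dimension, again with auxiliary qubits [3, 4]. Learners that use no additional qubits are known for circuits with random gates in prescribed layouts [5–7]. The distinction matters when the purpose of learning is to recompile a circuit for the device on which it runs. It also matters for cryptographic proposals that restrict the ancillas of a submitted circuit [6]. On the negative side, finding the exact minimum depth is NP-hard for certain gate sets [8], but this does not exclude a constant loss in depth.

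To our knowledge, it has remained open whether worst-case shallow circuits can be learned efficiently without the second register. Local data alone do not settle the question. A shift of qubits around a large loop agrees near every point with a shallow circuit, and yet it is not one [9, 10]. An ancilla-free learner must therefore use the global promise that $U$ is shallow. It must also cope with the fact that its own local choices create shifts of this kind.

In this work, we answer the question for lattices of dimension at most three and for general bounded-degree graphs. The answers are opposite, as Table I shows. Both come from an integer **flow** attached to any collection of local disentanglers. Our main observation is that the flows of two such collections differ by the boundary of a bounded 2-chain. On a lattice, a bounded chain with given boundary can be found efficiently. On a general graph, finding one is NP-hard.

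| Geometry | Circuits | Ancillas | Learned depth | Complexity |
|---|---|---|---|---|
| Bounded-degree graphs [1] | worst case | $n$ | constant | polynomial |
| Brickwork layouts [5, 7] | random gates | $0$ | $d$ | polynomial |
| Lattices, dimension $\le3$ (Sec. V) | worst case | $0$ | $2^{O(d^3)}$ | polynomial |
| Bounded-degree graphs (Sec. VI) | SWAP gates | $0$ | any constant | NP-hard |

*Table I. Learning circuits of constant depth $d$ by circuits that respect the same geometry.*

Local inversions are taken from Ref. [1]. The flow is a form of the index of Gross, Nesme, Vogts and Werner [9], which Freedman and Hastings [10] extended to a homology class in their classification of two-dimensional QCAs. We use their factorization of boundary algebras. That classification holds up to shifts and ancillas. Here we must remove both, starting from approximate data and in three dimensions. Homology with bounded coefficients goes back to Block and Weinberger [11]. Lattices of dimension four and higher are not covered by our results.

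### Organization of the paper

Sec. II fixes notation. Sec. III proves the factorization of an algebra on a ring. Sec. IV constructs local disentanglers and establishes the properties of their flow. Sec. V gives the learning algorithm, and Sec. VI proves hardness on general graphs. Sec. VII lists the remaining problems.

## II. Notation

### A. Circuits and operator algebras

A depth-$d$ circuit on a graph consists of $d$ layers of disjoint two-qubit gates on its edges. We write $\mathcal A(X)$ for the operators supported on a set $X$ of qubits, and $X^{+r}$ for the $r$-neighborhood of $X$. The letters $p,q$ always denote single-qubit Pauli operators. All subalgebras are unital and closed under adjoints, and a *factor* is one isomorphic to a full matrix algebra. The normalized trace is $\tau$.

For $\mathcal B\subset\mathcal E_1\otimes\mathcal E_2$, the *support algebra* of $\mathcal B$ in $\mathcal E_1$ is the smallest subalgebra $\mathcal S$ with $\mathcal B\subset\mathcal S\otimes\mathcal E_2$. An element of $\mathcal E_1$ commutes with $\mathcal B$ if and only if it commutes with $\mathcal S$. We use two further facts. The first is standard [10, 12].

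**Lemma 1.**

(a) Let $I,J,K$ be disjoint. Commuting subalgebras of $\mathcal A(I\cup J)$ and $\mathcal A(J\cup K)$ have commuting support algebras in $\mathcal A(J)$.

(b) Let $\mathcal B_-,\mathcal B_+$ be commuting subalgebras of a factor $\mathcal E$, with $\tau(ab)=\tau(a)\tau(b)$ for $a\in\mathcal B_-$ and $b\in\mathcal B_+$. Then $\mathcal E=\mathcal E_-\otimes\mathcal E_+$ for factors $\mathcal E_\pm\supset\mathcal B_\pm$.

*Proof.* For (a), expand the operators in bases of $\mathcal A(I)$ and $\mathcal A(K)$ and compare coefficients.

For (b), decompose the Hilbert space of $\mathcal E$ under the two algebras as $\bigoplus_{i,j}\mathbb C^{a_i}\otimes\mathbb C^{b_j}\otimes\mathbb C^{m_{ij}}$. The trace condition, applied to minimal central projections, says that $(m_{ij})$ is a positive integer matrix of rank one. Hence $m_{ij}=\mu_i\nu_j$ with positive integers $\mu_i,\nu_j$. The space is then the tensor product of $\bigoplus_i\mathbb C^{a_i}\otimes\mathbb C^{\mu_i}$ and $\bigoplus_j\mathbb C^{b_j}\otimes\mathbb C^{\nu_j}$. ∎

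**Lemma 2.** If $n$-qubit unitaries $A,B$ satisfy $\|ApA^\dagger-BpB^\dagger\|\le\delta$ for all $p$, then their diamond distance is at most $4n\delta$.

*Proof.* Averaging $E=B^\dagger A$ over conjugation by the Pauli group of one qubit changes it by at most $\delta$. Averaging over all qubits shows that $E$ is within $n\delta$ of a scalar. It is therefore within $2n\delta$ of a phase. ∎

### B. Coarse cell structure

Consider the lattice $\{0,\dots,L\}^3$, with distances in the maximum norm, and put $\ell=1000d$. We assume $L\ge\ell$, since otherwise the system has bounded size. Divide each axis into intervals of integer length between $\ell$ and $2\ell$. This gives a coarse cubical complex with cubes $B$, faces $F$, edges $e$ and vertices $v$. Two cells are *near* if their distance is at most $\rho=10\ell$.

We partition the qubits in two ways. The first partition is indexed by cubes, faces and edges.

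- $X_B$ consists of the qubits of $B$ at distance more than $d$ from $\partial B$. Qubits in no $X_B$ are *wall qubits*.
- $X_F$ consists of the qubits within distance $d$ of $F$ and at distance more than $4d$ from the coarse 1-skeleton.
- Each remaining qubit is within distance $4d$ of the 1-skeleton. It is assigned to $X_e$ for a closest edge $e$.

Define $X_F^+\supset X_F\supset X_F^-$ by replacing $4d$ with $2d$ and $6d$, respectively. The sets $X_F^+$ are pairwise disjoint, and so are the sets $X_B^{+d}$.

The second partition assigns each qubit to a set $\Omega_v$, where $v$ is a closest coarse vertex in the graph distance. For every cube, face or edge $\sigma$,
$$X_\sigma^{+2d}\subset\bigcup_{v\in\sigma}\Omega_v .\tag{1}$$

Finally, let $K$ be the subdivision of the coarse complex that halves each edge and joins the center of each face to its corners. Its 1-cells, called *links*, are the pairs $(\sigma,v)$ with $\sigma$ a face or edge and $v\in\sigma$. They are oriented toward $v$. Its 2-cells are *triangles* $\kappa=(F,e)$, one for each edge $e=vv'$ of each face $F$, and
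$$\partial\kappa=(F,v)-(e,v)+(e,v')-(F,v').\tag{2}$$
Each link lies in at most four triangles.

These definitions also apply to lattices of dimension one and two, and to subdivided square complexes. Cells of the missing dimensions are simply absent. If there are no cubes, every qubit is a wall qubit.

## III. Factorization of an algebra on a ring

The following lemma is a version of the one-dimensional factorization theorem of Freedman and Hastings [10]. Its hypothesis says that $\mathcal P$ is an invertible subalgebra in the sense of Haah [13]. We include a proof of the form that we need.

**Lemma 3.** Let the sites $j\in\mathbb Z_m$ each carry a matrix algebra $\mathcal A(j)$. Let $\mathcal P\subset\mathcal A(\mathbb Z_m)$ be a factor with commutant $\mathcal P'$. Suppose that every element of $\mathcal A(j)$ is a sum of products $xx'$, where $x\in\mathcal P$ and $x'\in\mathcal P'$ are supported on $[j-1,j+1]$.

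Let $c_1,\dots,c_4$ be cyclically ordered sites, with consecutive ones at least $7$ apart. Then $\mathcal P=\mathcal P_1\otimes\cdots\otimes\mathcal P_4$ for factors $\mathcal P_i\subset\mathcal A([c_i-1,c_{i+1}+1])$.

*Proof.* Write $\mathcal P(I)=\mathcal P\cap\mathcal A(I)$. Let $\mathcal S(I)$ be the support algebra of $\mathcal A(I)$ in $\mathcal P$, with respect to $\mathcal A(\mathbb Z_m)=\mathcal P\otimes\mathcal P'$. Three properties will be used.

1. We have $\mathcal S(I)\subset\mathcal P(I^{+1})$. The algebra $\mathcal S(I)$ is generated by the $\mathcal S(j)$ with $j\in I$, and $\mathcal S(\mathbb Z_m)=\mathcal P$.
2. An element of $\mathcal P$ commutes with $\mathcal S(I)$ if and only if it acts trivially on $I$.
3. If no three consecutive sites meet both $I$ and $J$, then $\mathcal P(I\cup J)=\mathcal P(I)\otimes\mathcal P(J)$.

The first two follow from the hypothesis and the definition of a support algebra. For the third, $\mathcal P'$ is generated by operators on three consecutive sites, and each such operator misses $I$ or $J$. Contract an element of $\mathcal P(I\cup J)$ with any linear functional on $\mathcal A(J)$. The result commutes with all these generators, so it lies in $\mathcal P(I)$. The same holds with $I$ and $J$ exchanged.

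*Cutting at one site.* Label one of the sites $c_i$ by $0$. Put
$$\mathcal D=\mathcal S([-5,5]),\quad \mathcal S_-=\mathcal S([-5,-2]),\quad\mathcal S_0=\mathcal S([-1,1]),\quad\mathcal S_+=\mathcal S([2,5]).$$
Choose minimal projections $\pi_\pm\in\mathcal P(\{\pm6\})$, and let $\pi=\pi_-\pi_+$. By property 2, $\pi$ commutes with $\mathcal D$. By properties 1–3, the center of $\mathcal D$ lies in $\mathcal P(\{-6\})\otimes\mathcal P(\{6\})$, where $\pi$ is minimal. Hence $\mathcal D\pi$ is a factor.

For $a\in\mathcal S_-$ and $b\in\mathcal S_+$, disjointness of supports gives $\tau(ab\pi)=\tau(a\pi_-)\tau(b\pi_+)$. Lemma 1(b) therefore yields
$$\mathcal D\pi=\mathcal E_-\otimes\mathcal E_+,\qquad \mathcal S_\pm\pi\subset\mathcal E_\pm .$$

Consider the support algebra of $\mathcal S_0\pi$ in $\mathcal E_-$. It commutes with $\mathcal S_+\pi$. It also commutes with $\mathcal S([-5,-4])\pi$, because that algebra lies in $\mathcal E_-$ and commutes with $\mathcal S_0\pi$.

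Write any of its elements as $x\pi$, with $x$ in the simple summand of $\mathcal D$ that maps isomorphically onto $\mathcal D\pi$. Then $x$ itself commutes with $\mathcal S_+$ and $\mathcal S([-5,-4])$. Properties 2 and 3 give
$$x\in\mathcal P(\{-6\})\otimes\mathcal P([-3,1])\otimes\mathcal P(\{6\}).$$
By minimality of $\pi_\pm$, we have $x\pi=\pi x\pi=y\pi$ for some $y\in\mathcal P([-3,1])$.

The homomorphism $y\mapsto y\pi$ is injective on $\mathcal A([-3,3])$. So this support algebra equals $\mathcal L\pi$ for a subalgebra $\mathcal L\subset\mathcal P([-3,1])$. Symmetrically, the support algebra in $\mathcal E_+$ is $\mathcal R\pi$ with $\mathcal R\subset\mathcal P([-1,3])$. By the same injectivity, $\mathcal L$ and $\mathcal R$ commute and generate an algebra containing $\mathcal S_0$.

*Assembling the factors.* Perform this construction at each $c_i$. Let $\mathcal P_i$ be generated by
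$$\mathcal R_i,\qquad \mathcal S([c_i+2,c_{i+1}-2]),\qquad\mathcal L_{i+1}.$$
Generators of different $\mathcal P_i$ commute, by construction, by property 2, or by disjointness of supports. Together they generate $\mathcal P$. Commuting subalgebras that generate a factor are tensor factors of it. ∎

## IV. Local disentanglers and their flow

Throughout this section, $U$ is a depth-$d$ circuit.

### A. Systems of local disentanglers

**Definition 1.** A *system* for $U$ consists of the following choices, each with a *defect*.

1. **Cubes.** Choose a depth-$d$ circuit $V_B$ on $X_B^{+d}$. Put $V=\prod_BV_B$ and $\alpha(x)=V^\dagger UxU^\dagger V$. The defect is the maximum of $\|\alpha(p)-p\|$ over $p$ on $X_B$.

2. **Faces.** Choose a unitary $u_F$ on $X_F^+$ and a subset $O_F\subset X_F^+$ with $|O_F|=|X_F|$. The defect is the maximum of $\|[u_F\alpha(p)u_F^\dagger,q]\|$ over the following pairs:
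   - (i) $p$ on $X_F$ and $q$ on $X_F^+\setminus O_F$;
   - (ii) $p$ on $X_e$, for an edge $e=vv'$ that meets $F$, and $q$ on $X_F^+\setminus(\Omega_v\cup\Omega_{v'})$.

   Put $u=\prod_Fu_F$ and $\beta(x)=u\alpha(x)u^\dagger$.

3. **Vertices.** Let $\Omega_v'$ be the set of wall qubits in $\Omega_v$ that lie in no $O_F$. Choose a unitary $w_v$ on $\Omega'_v$. Choose also a partition of $\Omega'_v$ into sets $O_{e,v}$, indexed by the edges $e\ni v$, each with at least $8$ qubits. The defect is the maximum of $\|[w_v\beta(p)w_v^\dagger,q]\|$ over $e\ni v$, $p$ on $X_e$, and $q$ on $\Omega'_v\setminus O_{e,v}$.

Set $O_B=X_B$ and $O_e=O_{e,v}\cup O_{e,v'}$ for $e=vv'$. The sets $O_\sigma$ partition the qubits. With $w=\prod_vw_v$, put
$$W=wuV^\dagger U .$$
The aim is for $W$ to carry each block $X_\sigma$ onto $O_\sigma$. Each defect depends only on nearby gates and on choices at nearby cells. The maps $\alpha$ and $\alpha^{-1}$ enlarge supports by at most $2d$.

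### B. Existence of exact choices

The next two lemmas show that exact choices can always be continued, however the earlier ones were made.

**Lemma 4.** If the cubes near $F$ have zero defect, then some choice at $F$ has zero defect.

*Proof.* The map $\alpha$ fixes $\mathcal A(X_B)$ pointwise for the cubes near $F$. Hence $\alpha$ and $\alpha^{-1}$ send operators on wall qubits around $F$ to operators on wall qubits. For $\mathcal N=\alpha(\mathcal A(X_F))$, this gives
$$\mathcal A(X_F^-)\subset\mathcal N\subset\mathcal A(X_F^+).$$
Thus $\mathcal N=\mathcal A(X_F^-)\otimes\mathcal P$ for a factor $\mathcal P$ on the ring $R=X_F^+\setminus X_F^-$. Let $\mathcal P'$ be its commutant in $\mathcal A(R)$.

Let $y$ be supported on $Y\subset R$. Write $\alpha^{-1}(y)=\sum_ia_ib_i$, with $a_i$ on $Y^{+2d}\cap X_F$ and $b_i$ on $Y^{+2d}\setminus X_F$. Then $y=\sum_i\alpha(a_i)\alpha(b_i)$. Here $\alpha(a_i)$ lies in $\mathcal N$, $\alpha(b_i)$ commutes with $\mathcal N$, and both are supported on $Y^{+4d}$. Take the normalized partial trace over the complement of $R$. This expresses $y$ as a sum of products of elements of $\mathcal P$ and $\mathcal P'$ supported on $Y^{+4d}$.

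Cut $R$ into cyclically ordered pieces of diameter at most $20d$, L-shaped at the corners. Arrange that qubits within distance $4d$ lie in equal or adjacent pieces. Apply Lemma 3 to $\mathcal P'$, with the $c_i$ at the midpoints of the four sides. We obtain
$$\mathcal P'=\bigotimes_{v\in F}\mathcal P'_v ,$$
where the support of $\mathcal P'_v$ is disjoint from $X_e^{+2d}$ whenever $v\notin e$.

Each $\mathcal P_v'$ is isomorphic to the algebra of at most $|R|$ qubits. Our choice of $\ell$ gives
$$|X_F^+\cap\Omega_v|\ge|R|+8 .\tag{3}$$
So there are subsets $Q_v\subset X_F^+\cap\Omega_v$ and a unitary $u_F$ on $X_F^+$ that carries each $\mathcal P_v'$ onto $\mathcal A(Q_v)$. It carries their commutant $\mathcal N$ onto $\mathcal A(O_F)$, where $O_F=X_F^+\setminus\bigcup_vQ_v$. The commutators in (i) therefore vanish.

For $p$ on $X_e$, the operator $\alpha(p)$ commutes with $\mathcal N$ and with $\mathcal P'_v$ for $v\notin e$. After conjugation by $u_F$, it acts trivially on $O_F$ and on those $Q_v$. The other sets $Q_v$ lie in $\bigcup_{v\in e}\Omega_v$, so the commutators in (ii) vanish. ∎

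**Lemma 5.** If the cubes and faces near $v$ have zero defect, then some choice at $v$ has zero defect.

*Proof.* For cells within distance $4\ell$ of $v$, the hypothesis and Eq. (1) give
$$\beta(\mathcal A(X_B))=\mathcal A(X_B),\quad\beta(\mathcal A(X_F))=\mathcal A(O_F),\quad\beta(\mathcal A(X_e))\subset\mathcal A\Big(\bigcup_{v'\in e}\Omega_{v'}\Big).\tag{4}$$
The images of more distant blocks miss $\Omega_v$ by locality.

For $e\ni v$, let $\mathcal S_e$ be the support algebra of $\beta(\mathcal A(X_e))$ in $\mathcal A(\Omega_v)$. It commutes with the algebras $\mathcal A(X_B)$ and $\mathcal A(O_F)$, so it lies in $\mathcal A(\Omega_v')$. Two edges at $v$ have different other endpoints, so the $\mathcal S_e$ commute by Lemma 1(a). The images of all blocks generate the full algebra, so the $\mathcal S_e$ generate $\mathcal A(\Omega'_v)$. They are therefore tensor factors, and a unitary $w_v$ carries them onto algebras $\mathcal A(O_{e,v})$.

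It remains to check the sizes. Take $8$ qubits lying on $e$ itself, well inside $\Omega_v$. Their images under $\alpha$ stay in $\Omega_v$ and miss every $X_F^+$. So $\mathcal S_e$ contains their image under $\beta$, and $|O_{e,v}|\ge8$. ∎

### C. Stability under errors

A learner finds only approximate choices. We control them with the Łojasiewicz inequality [14, Corollary 2.6.7]. It states that if $g,h$ are continuous semialgebraic functions on a compact semialgebraic set, and $h$ vanishes wherever $g$ does, then $|h|\le C|g|^\theta$ for some $C,\theta>0$.

**Lemma 6.** There are positive constants $\delta_0,\theta,C$, depending only on $d$, such that the following hold for $\delta\le\delta_0$.

(a) If the cubes near $F$ have defect at most $\delta$, some choice at $F$ has defect at most $C\delta^\theta$.

(b) If the cubes and faces near $v$ have defect at most $\delta$, some choice at $v$ has defect at most $C\delta^\theta$.

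(c) If all defects of a system are at most $\delta$, then $|O_\sigma|=|X_\sigma|$ for every $\sigma$. Moreover, there are unitaries $\gamma_\sigma$ from the qubits $X_\sigma$ to the qubits $O_\sigma$, with $\gamma_B=1$, such that
$$\|WpW^\dagger-\gamma_\sigma p\gamma_\sigma^\dagger\|\le C\delta^\theta\qquad\text{for all $p$ on }X_\sigma .\tag{5}$$

*Proof.* At a given cell, the quantities involved depend on boundedly many gates of $U$ and on boundedly many choices. There are finitely many possibilities for the local geometry, the gate layout and the chosen subsets. For each, the remaining parameters range over a product of unitary groups. Every parameter value defines a valid instance, obtained by deleting all other gates.

Let $g$ be the largest defect in the hypothesis. Let $h$ be the least defect attainable at the cell. Both are continuous semialgebraic functions. Lemmas 4 and 5 say that $g=0$ implies $h=0$. This proves (a) and (b).

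For (c), let $g$ be the largest defect near $\sigma$. If $g=0$, then Eq. (4) and the vertex conditions give $W\mathcal A(X_\sigma)W^\dagger\subset\mathcal A(O_\sigma)$. Thus $g$ has no zero when $|X_\sigma|>|O_\sigma|$, and in that case it is bounded below by compactness. For small $\delta_0$ we conclude that $|X_\sigma|\le|O_\sigma|$ for all $\sigma$. Both families partition the qubits, so equality holds throughout.

When the sizes agree and $g=0$, the inclusion is an isomorphism and is implemented by a unitary $\gamma_\sigma$. Apply the inequality once more, with $h$ the least error attainable in Eq. (5). For cubes, $\gamma_B=1$ works because $u$ and $w$ act only on wall qubits. ∎

### D. The flow of a system

**Definition 2.** The *flow* of a system is the integer 1-chain on $K$ given by
$$f(\sigma,v)=|O_\sigma\cap\Omega_v|-|X_\sigma\cap\Omega_v| .$$

If all defects are at most $\delta_0$, the flow is a cycle. Its sum over $v$ vanishes by Lemma 6(c). Its sum over $\sigma$ vanishes because both families partition the wall qubits of $\Omega_v$.

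The next lemma is where the global promise on $U$ enters.

**Lemma 7.** Every depth-$d$ circuit has a system with zero defects and zero flow.

*Proof.* Let $V_B$ consist of the gates of $U$ in the forward light cone of $X_B$. These gates can be moved to the end of the circuit. The remaining circuit $T_1=V^\dagger U$ acts only on wall qubits, so the cube defects vanish.

Let $u_F^\dagger$ consist of the gates of $T_1$ in the forward light cone of $X_F$, and take $O_F=X_F$. Then $u_FT_1$ is a depth-$d$ circuit that avoids $X_F$. By Eq. (1), the face defects vanish.

The circuit $T_2=uT_1$ acts only on $\bigcup_eX_e$. Its gates that join two different sets $\Omega_v$ occur at the midpoints of edges. Let $T_3$ consist of these gates and their backward light cones. Then $T_3$ preserves each $\mathcal A(X_e)$, and $T_2=(\prod_vw_v^\dagger)T_3$ with $w_v$ acting on $\Omega'_v$. Taking $O_{e,v}=X_e\cap\Omega_v$ gives zero vertex defects. Since $O_\sigma=X_\sigma$ for all $\sigma$, the flow is zero. ∎

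A learner cannot identify this system. The following comparison shows that it does not need to.

**Lemma 8.** There are $\delta_1>0$, depending only on $d$, and an integer $M=O(d^3)$ with the following property. If two systems for $U$ have all defects at most $\delta_1$, then their flows satisfy
$$f'-f=\partial\psi$$
for an integer 2-chain $\psi$ on $K$ with $\|\psi\|_\infty\le M$.

*Proof.* Enumerate the cubes as $\sigma_1,\dots,\sigma_N$, or the faces if there are no cubes. Call these the *top cells*. Their choices are independent of one another.

For $0\le t\le N$, we build a hybrid system. At $\sigma_1,\dots,\sigma_t$ it uses the choices of the second system, and at the other top cells it uses those of the first. The remaining choices are made as follows.

- At a face that is not a top cell, suppose that all top cells within distance $\rho$ follow the same system. Then use that system's choice. Otherwise use a choice of least defect, selected by a fixed rule from the nearby cube choices.
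- At a vertex, do the same with distance $3\rho$. The fixed rule now depends on the nearby cube and face choices.

A choice copied from one of the two systems has the same surroundings as in that system, so it keeps its defect. Lemma 6(a,b) bounds the other defects. For small $\delta_1$, all defects of all hybrids are at most $\delta_0$. Their flows $f_t$ are therefore cycles, with $f_0=f$ and $f_N=f'$.

Consecutive hybrids differ only within distance $5\rho$ of $\sigma_t$. Hence $f_t-f_{t-1}$ is a cycle supported in a contractible subcomplex with $O(1)$ cells. Its coefficients are $O(\ell^3)$, so it bounds an integer 2-chain $\psi_t$ in that subcomplex with coefficients $O(\ell^3)$. Each triangle lies in $O(1)$ of these subcomplexes. Thus $\psi=\sum_t\psi_t$ has the required bound. ∎

Conversely, a bounded chain can be converted into a circuit.

**Lemma 9.** Let $\{O_\sigma\}$ be a partition with $O_B=X_B$, $|O_\sigma|=|X_\sigma|$, and $O_\sigma\subset\bigcup_{v\in\sigma}\Omega_v$. Suppose that $|O_\sigma\cap\Omega_v|\ge8$ on every link. Suppose also that its flow equals $\partial\psi$ for an integer chain with $\|\psi\|_\infty\le M$, where $M\ge1$.

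Then every product $\Gamma=\bigotimes_\sigma\gamma_\sigma$ of unitaries from $X_\sigma$ to $O_\sigma$ is a product of $M+2$ layers of disjoint gates of diameter $O(\ell)$. These layers can be computed efficiently from $\psi$ and the $\gamma_\sigma$. If $\Gamma$ permutes qubits, so does every gate.

*Proof.* Place a token of color $\sigma$ on each qubit of $X_\sigma$. Put $x(\sigma,v)=|X_\sigma\cap\Omega_v|$, which is at least $8$, and define
$$x_t=x+\partial\lfloor t\psi/M\rfloor,\qquad0\le t\le M .$$
Each link lies in at most four triangles. So $x_t$ is within $4$ of a convex combination of $x_0$ and $x_M$, and all its entries are at least $4$.

Suppose that $\Omega_v$ holds $x_t(\sigma,v)$ tokens of color $\sigma$. From $t$ to $t+1$, each coefficient of $\lfloor t\psi/M\rfloor$ changes by at most one. By Eq. (2), a unit change on $(F,e)$ is realized by exchanging a token of color $F$ with a token of color $e$ between $\Omega_v$ and $\Omega_{v'}$. At most four tokens of each color are needed from each $\Omega_v$. All the exchanges can therefore be made disjoint.

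After $M$ layers, a permutation within each $\Omega_v$ places the tokens of color $\sigma$ on $O_\sigma\cap\Omega_v$. The resulting permutation $\Pi$ maps each $X_\sigma$ onto $O_\sigma$. Hence $\Pi^{-1}\Gamma$ is a product of unitaries on the blocks $X_\sigma$, which is one further layer. ∎

For the partition of a system, the lower bound on $|O_\sigma\cap\Omega_v|$ always holds. For edges it is part of Definition 1. For faces it follows from Eq. (3), because $|X_F^+\setminus O_F|\le|R|$.

## V. Ancilla-free learning on lattices

A *sample* of $U$ is obtained by applying $U$ to a random product of Pauli eigenstates and measuring each qubit in a random Pauli basis.

**Theorem 1.** For every $d$ there is a constant $c$ and a classical algorithm with the following property. Let $U$ be an unknown depth-$d$ circuit with arbitrary two-qubit gates on $\{0,\dots,L\}^k$, where $k\le3$. Let $n$ be the number of qubits, and let $0<\varepsilon\le1/2$.

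Using $O_d((n/\varepsilon)^c)$ samples and time, the algorithm outputs a nearest-neighbor circuit $\hat U$ of depth $2^{O(d^3)}$ on the same $n$ qubits. With probability at least $0.99$, the diamond distance between $\hat U$ and $U$ is at most $\varepsilon$.

*Proof.* Fix an accuracy $\eta$, to be chosen below.

*Step 1: local images.* Estimate each $UpU^\dagger$ to error $\eta$ in operator norm. It has boundedly many Pauli coefficients, and each is the mean of a bounded function of one sample. Thus $O_d(\eta^{-2}\log n)$ samples suffice, as in Ref. [1]. For any proposed choice, the estimates determine its defect to error $O_d(\eta)$.

*Step 2: a system with small defects.* Make the choices at the cubes, then at the faces, then at the vertices. At each cell, minimize the estimated defect over an $\eta$-net of the possible choices. The net has $\eta^{-O_d(1)}$ elements.

By Lemma 7, each cube admits a choice of zero defect, so the chosen one has defect $O_d(\eta)$. Lemma 6(a,b) then bounds the face and vertex defects by a fixed positive power of $\eta$. A final search over nets finds the unitaries $\gamma_\sigma$ of Lemma 6(c).

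Choose $\eta$ to be a sufficiently small constant times a sufficiently large power of $\varepsilon/n$. Then all defects are at most $\delta_1$, and all errors in Eq. (5) are at most $\varepsilon/(8n)$. By Lemma 2, $W$ is within diamond distance $\varepsilon/2$ of $\Gamma=\bigotimes_\sigma\gamma_\sigma$.

*Step 3: a bounded chain.* Let $f$ be the flow of the chosen system. By Lemmas 7 and 8, $f=\partial\psi$ for some integer chain with $\|\psi\|_\infty\le M$. We find such a chain as follows.

First solve $\partial\psi_0=f$ over the integers, with no bound on the coefficients. This takes polynomial time. Since $K$ is contractible, the other solutions are exactly $\psi_0+\partial h$, where $h$ assigns an integer to each cube. For $k\le2$ there is nothing further to choose.

For $k=3$, each triangle $\kappa$ separates two cubes $B,B'$, where we count the exterior as a cube with $h=0$. The desired bound reads
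$$-M\le\psi_0(\kappa)+h(B)-h(B')\le M .$$
This is a feasible system of difference constraints with integer data. The Bellman–Ford algorithm returns an integer solution.

*Step 4: the circuit.* Output
$$\hat U=Vu^\dagger w^\dagger\Gamma ,$$
with $\Gamma$ decomposed by Lemma 9. Since $U=Vu^\dagger w^\dagger W$, the error is at most $\varepsilon/2$.

Apart from $V$, the output consists of $M+4$ layers of disjoint gates of diameter $O(d)$. Group the gates of each layer into boxes of side $O(d)$. Use $O(1)$ colors so that boxes of the same color are disjoint. Any unitary on such a box has a nearest-neighbor circuit of depth $2^{O(d^3)}$ within that box. The total depth is $2^{O(d^3)}$. The remaining error $\varepsilon/2$ allows the gates to be specified with finite precision. ∎

The same algorithm recognizes shallow circuits among QCAs.

**Corollary 1.** Let $U$ be any unitary on a lattice of dimension $k\le3$ that enlarges supports by at most a constant $d$. In polynomial time, and with high probability, one can either find an ancilla-free circuit of depth $2^{O(d^3)}$ within diamond distance $\varepsilon$ of $U$, or correctly conclude that $U$ is not a depth-$d$ circuit.

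*Proof.* Step 1 uses only the bound on supports. Run the algorithm, and compare each $\hat Up\hat U^\dagger$ with the estimate of $UpU^\dagger$. Accept if the comparison certifies an error of at most $\varepsilon/(4n)$ for all $p$. Reject otherwise, or if any step fails. Accepted outputs are correct by Lemma 2. For small enough $\eta$, Theorem 1 shows that depth-$d$ circuits are accepted. ∎

## VI. Hardness on bounded-degree graphs

Step 3 used the fact that a triangle in the cubic lattice borders two cubes and that the cubes generate all 2-cycles. We now show that no efficient substitute exists in general geometry.

**Theorem 2.** There are absolute constants $d_0$ and $\Delta$ such that the following holds for every fixed $D$.

Consider a quantum algorithm that is given an $n$-vertex graph $G$ of degree at most $\Delta$, an accuracy $\varepsilon$, and query access to a depth-$d_0$ circuit of SWAP gates on $G$. Suppose that it runs in time polynomial in $n/\varepsilon$. Suppose also that, with probability at least $2/3$, it outputs an ancilla-free depth-$D$ circuit on $G$ within diamond distance $\varepsilon$ of the target. The output may use arbitrary two-qubit gates. Then $\mathsf{NP}\subseteq\mathsf{BQP}$.

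The same circuits are learnable in polynomial time with $n$ ancillas [1].

### A. Bounded solutions of linear equations

An instance of label cover consists of a bipartite graph, an alphabet $\Sigma$, and a map $\pi_{st}:\Sigma\to\Sigma$ for each edge $st$. A labeling $\lambda$ satisfies the edge if $\pi_{st}(\lambda(s))=\lambda(t)$. The PCP theorem and parallel repetition [15, 16] give the following statement. For each $\xi>0$ there is a fixed alphabet for which it is NP-hard to distinguish satisfiable instances from those in which every labeling satisfies at most a fraction $\xi$ of the edges.

The next reduction adapts one of Arora, Babai, Stern and Sweedyk [17].

**Lemma 10.** Fix $M\ge1$. Consider integer linear systems in which each equation has at most three variables, coefficients $\pm1$, and right side $0$ or $1$. It is NP-hard to distinguish systems with a solution in $\{0,1\}$ from systems with no integer solution bounded in absolute value by $M$.

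*Proof.* Take $\xi<1/(4M^2)$. Introduce a variable $y_{t,S}$ for each vertex $t$ and each subset $S\subset\Sigma$. Impose
$$y_{t,\emptyset}=0,\qquad y_{t,\Sigma}=1,\qquad y_{t,S\cup\{a\}}=y_{t,S}+y_{t,\{a\}}\quad(S\ne\emptyset,\ a\notin S).$$
For each edge $st$ and each $b\in\Sigma$, also impose $y_{t,\{b\}}=y_{s,\pi_{st}^{-1}(b)}$.

A satisfying labeling gives a solution, with $y_{t,S}=1$ if $\lambda(t)\in S$ and $y_{t,S}=0$ otherwise.

Conversely, suppose that an integer solution is bounded by $M$. Take for $S$ the labels with positive $y_{t,\{a\}}$, and then those with negative $y_{t,\{a\}}$. This shows that at most $2M$ labels have $y_{t,\{a\}}\ne0$. At least one does, since the sum is $1$.

For every edge $st$ and every such label $b$ at $t$, some such label at $s$ projects to $b$. Choosing labels uniformly from these lists satisfies each edge with probability at least $1/(4M^2)>\xi$. ∎

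### B. From equations to permutations

*Proof of Theorem 2.* Given a linear system as in Lemma 10, build a two-dimensional complex as follows.

- For each equation, take an oriented circle.
- For each variable $y$, take a connected oriented surface $\Sigma_y$ with one boundary component for each occurrence of $y$.
- Attach each boundary component to the corresponding circle, preserving or reversing orientation according to the sign of the coefficient.

Assemble the surfaces from disks, annuli and pairs of pants with fixed square cellulations. Subdivide a fixed number of times, so that every ball of radius $100$ cells lies in a contractible subcomplex with $O(1)$ cells. The resulting square complex $\mathcal Y$ has polynomial size. Its degrees are bounded by an absolute constant, and each edge lies in at most three squares.

Let $b$ be the sum of the circles whose equations have right side $1$. Any 2-chain with boundary $b$ is constant on each surface $\Sigma_y$. Therefore
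$$\partial\Big(\sum_yy\,\Sigma_y\Big)=b\quad\Longleftrightarrow\quad\text{the values $y$ solve the linear system.}\tag{6}$$

Subdivide each square of $\mathcal Y$ into a grid of side $1000D$, and let $G$ be the resulting graph. Let $\Pi_b$ shift the qubits by one step along each circle in $b$.

For any coarse square subdivision of $G$, the partition $O_\sigma=\Pi_b(X_\sigma)$ has flow $b$. Indeed, exactly one token passes from $\Omega_v$ to $\Omega_{v'}$ along each oriented coarse edge $vv'$ of $b$.

Lemmas 5–9 apply to such subdivisions, with no cubes. Their proofs use only the separation properties of Sec. II B, finitely many local geometries, at most four triangles at each link, and local contractibility. In particular, their constants do not depend on the linear system.

*Solvable systems.* Suppose that there is a solution in $\{0,1\}$. Use coarse squares of side $1000$, corresponding to $d=1$. By Eq. (6), $b=\partial\psi$ with $\|\psi\|_\infty\le1$. Lemma 9 writes $\Pi_b$ as three layers of permutations of absolutely bounded diameter. Hence $\Pi_b$ is a SWAP circuit on $G$ of depth at most an absolute constant $d_0$, which is independent of $D$.

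*Shallow approximations.* Now use $\mathcal Y$ itself as the coarse complex, with $d=D$. Let $\delta_1$ and $M$ be the constants of Lemma 8. Suppose that a depth-$D$ circuit $U$ satisfies
$$\|UpU^\dagger-\Pi_bp\Pi_b^\dagger\|\le\delta_1/2\qquad\text{for all }p .\tag{7}$$
The choices
$$u_F=1,\qquad O_F=X_F,\qquad w_v=1,\qquad O_{e,v}=\Pi_b(X_e)\cap\Omega_v$$
form a system for $U$ with defects at most $\delta_1$ and flow $b$. Lemma 7 provides another system for $U$, with zero flow. By Lemma 8 and Eq. (6), the linear system has an integer solution bounded by $M$.

*The reduction.* The constants $M$ and $\delta_1$ depend only on $D$. Apply Lemma 10 with this $M$. Run the learner for its stated running time, with $\varepsilon=\delta_1/8$, answering its queries by applying $\Pi_b$. If it returns a depth-$D$ circuit on $G$, evaluate the left side of Eq. (7) for all $p$. This takes polynomial time, since all supports are bounded. Accept if every value is at most $\delta_1/4$.

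If the system has a solution in $\{0,1\}$, the learner succeeds with probability at least $2/3$. The diamond distance bounds the left side of Eq. (7), so we accept. If the system has no integer solution bounded by $M$, no circuit passes the check. This decides an NP-hard promise problem in quantum polynomial time. ∎

## VII. Discussions

On lattices of dimension at most three, the second register in shallow-circuit learning is unnecessary. On general bounded-degree graphs it cannot be removed efficiently unless $\mathsf{NP}\subseteq\mathsf{BQP}$. In both cases the deciding object is a bounded integer chain whose boundary is the flow of a system of local disentanglers.

The proof does not extend to lattices of dimension four or more. After the top cells are disentangled, the remaining QCA then lives on walls of dimension at least three. Nontrivial QCAs exist in three dimensions [18, 19], so we have no analogue of Lemma 4 there. A learner may have to coordinate its choices at different top cells.

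The quantitative bounds can probably be improved. The learned depth is $2^{O(d^3)}$, whereas depth $O(d)$ is possible with ancillas [1]. The exponent of the running time also depends on $d$, through the Łojasiewicz inequality, and we have not made it explicit.

Finally, our algorithm uses input-output samples of $U$. Removing the auxiliary qubits from the state-learning algorithms of Refs. [3, 4] in three dimensions is a separate problem. It calls for a version of Lemma 4 for two-dimensional invertible states.

## References

[1] H.-Y. Huang, Y. Liu, M. Broughton, I. Kim, A. Anshu, Z. Landau and J. R. McClean, "Learning shallow quantum circuits," arXiv:2401.10095.

[2] P. Arrighi, V. Nesme and R. Werner, "Unitarity plus causality implies localizability," J. Comput. Syst. Sci. **77**, 372 (2011).

[3] Z. Landau and Y. Liu, "Learning quantum states prepared by shallow circuits in polynomial time," arXiv:2410.23618.

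[4] H.-S. Kim, I. H. Kim and D. Ranard, "Learning state preparation circuits for quantum phases of matter," arXiv:2410.23544.

[5] B. Fefferman, S. Ghosh and W. Zhan, "Anti-concentration for the unitary Haar measure and applications to random quantum circuits," arXiv:2407.19561.

[6] S. Kordonowy and J. Watkins, "Proper learning of shallow all-to-all quantum circuits," arXiv:2608.20162.

[7] S. Arunachalam, Q. Huang and M. Sinha, "Learning random quantum circuits and the emergence of pseudorandomness," arXiv:2609.39821.

[8] L. Lima Keller and R. Kueng, "(A variant of) Clifford circuit synthesis is NP-complete," arXiv:2610.02029.

[9] D. Gross, V. Nesme, H. Vogts and R. F. Werner, "Index theory of one dimensional quantum walks and cellular automata," Commun. Math. Phys. **310**, 419 (2012).

[10] M. Freedman and M. B. Hastings, "Classification of quantum cellular automata," arXiv:1902.10285.

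[11] J. Block and S. Weinberger, "Aperiodic tilings, positive scalar curvature, and amenability of spaces," J. Amer. Math. Soc. **5**, 907 (1992).

[12] B. Schumacher and R. F. Werner, "Reversible quantum cellular automata," arXiv:quant-ph/0405174.

[13] J. Haah, "Invertible subalgebras," Commun. Math. Phys. **403**, 661 (2023).

[14] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[15] S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, "Proof verification and the hardness of approximation problems," J. ACM **45**, 501 (1998).

[16] R. Raz, "A parallel repetition theorem," SIAM J. Comput. **27**, 763 (1998).

[17] S. Arora, L. Babai, J. Stern and Z. Sweedyk, "The hardness of approximate optima in lattices, codes, and systems of linear equations," J. Comput. Syst. Sci. **54**, 317 (1997).

[18] J. Haah, L. Fidkowski and M. B. Hastings, "Nontrivial quantum cellular automata in higher dimensions," arXiv:1812.01625.

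[19] B. Yang, "Three-dimensional QCA that are not stably circuits," arXiv:2610.40235.
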